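\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\fh}{f_{\rm hom}}
\newcommand{\Fh}{F_{\rm hom}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[A short proof of degenerate stochastic homogenization]{A short proof of stochastic homogenization for degenerate integral functionals}
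\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of M.~Ruf and T.~Ruf on the stochastic homogenization of nonconvex, vectorial integral functionals with the degenerate growth
\[
c|\xi A(\w,x)|^p\leq f(\w,x,\xi)\leq |\xi A(\w,x)|^p+\Lambda(\w,x)
\]
under optimal moment conditions. Boundary values are adjusted in a single step, by projecting onto a ball whose radius is proportional to the distance from the boundary. This replaces the truncation, the cut-off construction and the use of quasiconvexity in the original proof. The only ergodic theorem that we quote is the additive one. The matrix $A$ need not be diagonal.
\end{abstract}

\maketitle
{\small
\noindent\textbf{Keywords:} Stochastic homogenization, $\Gamma$-convergence, degenerate growth, fundamental estimate

\noindent\textbf{MSC 2020:} 49J45, 49J55, 60G10
}

\section{Introduction}
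The variational theory of stochastic homogenization goes back to Dal Maso and Modica \cite{DMMoI,DMMoII}. It describes the behavior as $\e\to0$ of functionals
\[
F_\e(\w,u,D)=\int_D f(\w,\tfrac{x}{\e},\nabla u(x))\dx
\]
with a stationary random integrand. For convex integrands of standard $p$-growth, they identified the almost sure $\Gamma$-limit by applying the subadditive ergodic theorem \cite{AkKr} to Dirichlet problems on large cubes. Nonconvex integrands were treated in \cite{MeMi}. For degenerate media, the standard growth condition is replaced by
\[
c|\xi A(\w,x)|^p\leq f(\w,x,\xi)\leq |\xi A(\w,x)|^p+\Lambda(\w,x),
\]
where neither $A$ nor $A^{-1}$ is bounded. Lattice models of this kind were studied in \cite{NSS}, and Muckenhoupt weights in \cite{DOZ}. M.~Ruf and T.~Ruf \cite[Theorem 3.1]{RR} proved homogenization for diagonal $A$, assuming only that $|A|^p$, $|A^{-1}|^{p/(p-1)}$ and $\Lambda$ have finite expectation. They also showed that the two conditions on $A$ are optimal. In this paper we give a shorter and more elementary proof of their theorem.

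The difficulty lies in the lower bound. To compare a sequence $u_\e$ with the cell problem, one has to give it affine boundary values $\ell$ on a small cube $Q$. A cut-off function produces the error
\[
\int_Q|u_\e-\ell|^p\,|A(\w,\tfrac x\e)|^p\dx,
\]
over which convergence in $L^1$ gives no control. In \cite{RR} this is resolved in three stages. First, $u_\e$ is truncated at a level chosen by averaging. Second, the bounded sequence is treated by blow-up, with a cut-off function chosen by another averaging and with the $L^p$-differentiability of the limit. Third, the truncation is removed by showing that the homogenized integrand is quasiconvex and invoking the lower semicontinuity theorem for quasiconvex integrals. Such truncations also underlie the later results for linear growth \cite{RZ} and for generalized Orlicz growth \cite{APS}. Convex integrands of very general growth are covered in \cite{RS}, partly by truncating correctors componentwise.

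We use one operation instead. We replace $u_\e(x)-\ell(x)$ by its nearest point in the ball
\[
\{y\in\R^m:\ |y|\leq 2^{-j}\dist(x,\partial Q)\}.
\]
The result vanishes on $\partial Q$. Where the projection is active, the new gradient consists of a bounded term and of $\nabla u_\e$ multiplied by a matrix of norm less than one. At each point these norms form a geometric sequence in $j$. For one of the indices $j=1,\dots,N$, the error is therefore at most $C/N$ times the energy, plus the integral of the weights over the set where $u_\e$ is far from $\ell$ (Lemma \ref{l.projection}). No power of $u_\e-\ell$ appears. The lower bound then follows at Lebesgue points of the limit gradient from Poincar\'e's inequality and Fatou's lemma.

We also shorten the construction of the homogenized integrand (Lemma \ref{l.cell}). We define it as an infimum of expectations and compare the Dirichlet problem with one additive process. This gives the almost sure limit and its deterministic value together, without quoting the subadditive ergodic theorem.

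Several ingredients are borrowed. For $m=1$ the projection is the classical operation of clamping a function between two Lipschitz barriers. Choosing a competitor by averaging is De Giorgi's device \cite{DeG}. It is applied to geometrically spaced truncation levels in \cite{CDMSZ,RR}, and what we add is to let these levels shrink linearly towards the boundary. The localization in the lower bound is a form of the blow-up method \cite{FoMu}. The covering argument in Lemma \ref{l.cell} adapts the proof of Akcoglu and Krengel \cite{AkKr}; see also \cite[Section 1.2]{ArKu}. The recovery sequence, the comparison of nearby slopes on nested cubes and the two uses of H\"older's inequality follow \cite{NSS,RR}, and we prove them here in the form that we need.

Section \ref{s.prelim} fixes the setting, Section \ref{s.results} states the theorem, and Section \ref{s.proofs} proves it. A short appendix deals with measurability.

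\section{Preliminaries and notation}\label{s.prelim}
\subsection{General notation}
Let $d\geq2$, $m\geq1$, $p\in(1,+\infty)$ and $q=p/(p-1)$. Cubes are open and parallel to the axes. We write $Q_r(x)=x+(-r/2,r/2)^d$ and $Q_r=Q_r(0)$, and $B_r$ is the open ball of radius $r$ around the origin. The Lebesgue measure of $S$ is $|S|$, and $\chi_S$ is its indicator function. The Lebesgue $\sigma$-algebra is $\mathcal L^d$, and $\mathcal B(X)$ is the Borel $\sigma$-algebra of $X$. Matrices carry the operator norm; the proofs are unchanged if gradients are measured in the Frobenius norm. Limits $\e\to0$ are taken along an arbitrary sequence.

\subsection{Stationarity and ergodicity}
Let $(\Omega,\F,\P)$ be a complete probability space. Let $\{\tau_z\}_{z\in\R^d}$ be a group of measure-preserving maps of $\Omega$ such that $(\w,z)\mapsto\tau_z\w$ is jointly measurable. We assume that it is ergodic, meaning that events which are invariant up to null sets have probability $0$ or $1$. We use the following classical result (see \cite[Chapter 7]{JKO} or \cite[Proposition 2.1]{ArSm}).

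\begin{theorem}[Additive ergodic theorem]\label{t.ergodic}
If $g\in L^1(\Omega)$, then for almost every $\w$ and all cubes $Q$
\[
\lim_{t\to+\infty}\frac1{|tQ|}\int_{tQ}g(\tau_x\w)\dx=\E[g].
\]
\end{theorem}

\subsection{Framework and assumptions}
Throughout, $D\subset\R^d$ is a bounded open set with Lipschitz boundary.

\begin{assumption}\label{a.1}
The integrand $f:\Omega\times\R^d\times\R^{m\times d}\to[0,+\infty)$ is $\F\otimes\mathcal L^d\otimes\mathcal B(\R^{m\times d})$-measurable. There are $c>0$ and jointly measurable maps $A:\Omega\times\R^d\to\R^{d\times d}$ and $\Lambda:\Omega\times\R^d\to[0,+\infty)$ such that:
\begin{itemize}
\item[(A1)] $c|\xi A(\w,x)|^p\leq f(\w,x,\xi)\leq|\xi A(\w,x)|^p+\Lambda(\w,x)$ for all $\w,x,\xi$;
\item[(A2)] $|A(\cdot,0)|^p$, $|A(\cdot,0)^{-1}|^q$ and $\Lambda(\cdot,0)$ belong to $L^1(\Omega)$, where $|A^{-1}|=+\infty$ if $A$ is singular;
\item[(A3)] $f(\tau_z\w,x,\xi)=f(\w,x+z,\xi)$ for all $z,\w,x,\xi$, and likewise for $A$ and $\Lambda$.
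\end{itemize}
\end{assumption}

For a bounded open set $U$ and $u\in W^{1,1}(U,\R^m)$ we set
\[
F_\e(\w,u,U)=\int_Uf(\w,\tfrac x\e,\nabla u(x))\dx,
\]
and we extend $F_\e(\w,\cdot,U)$ by $+\infty$ to the rest of $L^1(U,\R^m)$. We often omit $\w$. The weights enter through
\[
\kappa=|A|^p+\Lambda,\qquad\sigma=|A^{-1}|^q.
\]
We write $\bar\kappa,\bar\sigma$ for their expectations, and $\kappa_\e(x)=\kappa(\w,x/\e)$, $\sigma_\e(x)=\sigma(\w,x/\e)$. By (A1),
\begin{equation}\label{eq:upper}
f(\w,x,\xi)\leq(1+|\xi|^p)\,\kappa(\w,x).
\end{equation}
Moreover, $|\xi|\leq|\xi A||A^{-1}|$ and H\"older's inequality give, for bounded measurable $\phi$ and almost every $\w$,
\begin{equation}\label{eq:holder}
\int_U|\nabla u||\phi|\dx\leq\Big(\frac1cF_\e(u,U)\Big)^{1/p}\Big(\int_U\sigma_\e|\phi|^q\dx\Big)^{1/q}.
\end{equation}

\section{Main result}\label{s.results}
\begin{theorem}\label{t.main}
Let Assumption \ref{a.1} hold. There is a deterministic, continuous function $\fh:\R^{m\times d}\to[0,+\infty)$ such that the following is true for almost every $\w$. As $\e\to0$, the functionals $F_\e(\w,\cdot,D)$ $\Gamma$-converge in $L^1(D,\R^m)$ to
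\[
\Fh(u)=\begin{cases}\displaystyle\int_D\fh(\nabla u(x))\dx&\text{if }u\in W^{1,p}(D,\R^m),\\[2mm]+\infty&\text{otherwise,}\end{cases}
\]
and for all $\xi\in\R^{m\times d}$
\[
\fh(\xi)=\lim_{t\to+\infty}\frac1{t^d}\inf\big\{F_1(\w,u,(0,t)^d):\ u\in\xi x+W^{1,1}_0((0,t)^d,\R^m)\big\}.
\]
Furthermore,
\begin{equation}\label{eq:growth}
c_0|\xi|^p\leq\fh(\xi)\leq C_0|\xi|^p+C_1,
\end{equation}
where $c_0=c\,\E[|A(\cdot,0)^{-1}|^q]^{1-p}$, $C_0=\sup_{|\eta|=1}\E[|\eta A(\cdot,0)|^p]$ and $C_1=\E[\Lambda(\cdot,0)]$.
\end{theorem}

\begin{remark}
This is \cite[Theorem 3.1]{RR}, with the same constants and two hypotheses fewer. First, $A$ need not be diagonal. The reason is simply that $|B\xi A|\leq|B||\xi A|$ for $B\in\R^{m\times m}$, which would apply to the truncation in \cite{RR} as well. Second, $f$ need not be lower semicontinuous in $\xi$. That hypothesis serves only for measurability, and a measurability result without it already appears in \cite{RS}. We do not revisit the constrained problems and the Euler--Lagrange equations studied in \cite{RR}, apart from Remark \ref{r.boundary}.
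\end{remark}

\section{Proofs}\label{s.proofs}
\subsection{The ergodic theorem with varying test functions}
The first lemma is a form of the weak $L^1$-convergence in \cite[Lemma 4.1]{RR}. It follows directly by cutting off the large values of the weight.

\begin{lemma}\label{l.weights}
Let $0\leq g\in L^1(\Omega)$. For almost every $\w$ the following holds. If $Q$ is a cube and $\varphi_\e$ is bounded in $L^\infty(Q)$ and converges to $\varphi$ in $L^1(Q)$, then
\[
\lim_{\e\to0}\int_Qg(\tau_{x/\e}\w)\varphi_\e(x)\dx=\E[g]\int_Q\varphi\dx.
\]
\end{lemma}
\begin{proof}
Take $\w$ such that Theorem \ref{t.ergodic} holds for all the functions $(g-k)_+$, $k=0,1,2,\dots$. We may assume $|\varphi_\e|\leq1$. Let $\psi$ be a linear combination of indicator functions of subcubes of $Q$ with $|\psi|\leq1$. The claim holds for the constant sequence $\psi$. Using $g\leq k+(g-k)_+$ to estimate the contribution of $\varphi_\e-\psi$, we get
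\begin{multline*}
\limsup_{\e\to0}\Big|\int_Qg(\tau_{x/\e}\w)\varphi_\e\dx-\E[g]\int_Q\varphi\dx\Big|\\
\leq(k+\E[g])\|\varphi-\psi\|_{L^1(Q)}+2|Q|\,\E[(g-k)_+].
\end{multline*}
Let $\psi\to\varphi$ in $L^1(Q)$ and then $k\to+\infty$.
\end{proof}

Let $\Omega_0$ be a set of full probability on which the lemma holds for $\kappa(\cdot,0)$ and $\sigma(\cdot,0)$. Extending test functions by zero, we may replace $Q$ by any bounded measurable set.

\subsection{Limits of energy-bounded sequences}
\begin{lemma}\label{l.domain}
Let $\w\in\Omega_0$. If $u_\e\to u$ in $L^1(D,\R^m)$ and $\sup_\e F_\e(u_\e,D)<+\infty$, then $u\in W^{1,p}(D,\R^m)$.
\end{lemma}
\begin{proof}
For $\phi\in C_c^\infty(D,\R^m)$ and $1\leq i\leq d$, inequality \eqref{eq:holder} and Lemma \ref{l.weights} give
\[
\Big|\int_Du\cdot\partial_i\phi\dx\Big|\leq\limsup_{\e\to0}\int_D|\nabla u_\e||\phi|\dx\leq C\|\phi\|_{L^q(D)}
\]
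with $C$ independent of $\phi$. Hence the distributional gradient of $u$ lies in $L^p$. Since $D$ is Lipschitz, Poincar\'e's inequality yields $u\in L^p(D,\R^m)$.
\end{proof}

\subsection{Existence of the homogenized integrand}
For a bounded open set $U$ let
\[
\mu_\xi(\w,U)=\inf\{F_1(\w,\xi x+v,U):\ v\in W^{1,1}_0(U,\R^m)\}.
\]
This is measurable in $\w$ by Lemma \ref{l.measurable}, and $\mu_\xi(\tau_z\w,U)=\mu_\xi(\w,U+z)$ by (A3). Testing with $v=0$ gives $\E[\mu_\xi(\cdot,U)]\leq(C_0|\xi|^p+C_1)|U|$. We define
\begin{equation}\label{eq:def}
\fh(\xi)=\inf_{R\in\N}\frac{\E[\mu_\xi(\cdot,Q_R)]}{R^d},
\end{equation}
so that the upper bound in \eqref{eq:growth} holds.

We need one deterministic property of $\mu$. Let $U_1,\dots,U_k$ be disjoint open subsets of $U$. Suppose that $u\in\xi x+W^{1,1}_0(U,\R^m)$ has a bounded gradient, equal to a constant $\xi_i$ on each $U_i$. Adding to $u$ arbitrary functions in $W^{1,1}_0(U_i,\R^m)$ and using \eqref{eq:upper} outside the $U_i$, we obtain
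\begin{equation}\label{eq:paste}
\mu_\xi(U)\leq\sum_{i=1}^k\mu_{\xi_i}(U_i)+(1+\|\nabla u\|_\infty^p)\int_{U\setminus\bigcup_iU_i}\kappa\dx.
\end{equation}

\begin{lemma}\label{l.cell}
The function $\fh$ is continuous and satisfies \eqref{eq:growth}. There is a set $\Omega_1\subset\Omega_0$ of full probability such that for all $\w\in\Omega_1$, all $\xi\in\R^{m\times d}$ and all cubes $Q$
\begin{equation}\label{eq:cell}
\lim_{t\to+\infty}\frac{\mu_\xi(\w,tQ)}{|tQ|}=\fh(\xi).
\end{equation}
\end{lemma}
\begin{proof}
In the first two steps we fix $\xi$ and $Q$ and prove that \eqref{eq:cell} holds almost surely along the integers. This is the part that is usually quoted from \cite{AkKr}.

\medskip
\textbf{Step 1: Upper estimate.} Fix $R\in\N$. Put $h(\w)=R^{-d}\mu_\xi(\w,Q_R)$ and
\[
H(U)=\int_Uh(\tau_x\w)\dx,\qquad b(U)=(1+|\xi|^p)\int_{\{\dist(x,\partial U)\leq R\sqrt d\}}\kappa\dx.
\]
For $y\in Q_R$, apply \eqref{eq:paste} with $u=\xi x$ to those cubes $Q_R(y+Rz)$, $z\in\Z^d$, which are contained in $U$. Almost every point of $U$ that they miss lies within distance $R\sqrt d$ of $\partial U$. Thus
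\[
\mu_\xi(U)\leq R^d\sum_{z\in\Z^d}\chi_U(y+Rz)\,h(\tau_{y+Rz}\w)+b(U).
\]
Averaging over $y\in Q_R$ gives, for every bounded open set $U$,
\begin{equation}\label{eq:majorant}
\mu_\xi(U)\leq H(U)+b(U).
\end{equation}
By Theorem \ref{t.ergodic} and Lemma \ref{l.weights}, almost surely
\begin{equation}\label{eq:Hb}
\frac{H(nQ)}{|nQ|}\to\E[h],\qquad\frac{b(nQ)}{|nQ|}\to0\qquad\text{as }n\to+\infty.
\end{equation}
Taking the infimum over $R$, we find that $\limsup_n\mu_\xi(nQ)/|nQ|\leq\fh(\xi)$ almost surely.

\medskip
\textbf{Step 2: Lower estimate.} Fix $\lambda>0$. We show that the event
\[
S=\Big\{\liminf_{n\to+\infty}\frac{\mu_\xi(nQ)}{|nQ|}<\fh(\xi)-\lambda\Big\}
\]
has probability zero. With $R$ as in Step 1, call a cube $P$ \emph{cheap} if
\[
\mu_\xi(P)+b(P)+\lambda|P|\leq H(P).
\]
For $T\in\N$, let $G_T$ be the event that one of the cubes $Q,2Q,\dots,TQ$ is cheap. By \eqref{eq:Hb} and $\E[h]\geq\fh(\xi)$, the increasing union of the $G_T$ contains $S$ up to a null set.

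Choose $a\in\N$ with $Q\subset B_a$. For $L\in\N$ put
\[
V=Q_{L+2aT},\qquad Y=\{y\in Q_L:\ \tau_y\w\in G_T\}.
\]
By stationarity, for each $y\in Y$ there is a cheap cube $y+n(y)Q\subset V$ with $1\leq n(y)\leq T$. From these cubes we select $P_i=y_i+n_iQ$ one after another, always taking a largest one that is disjoint from those already selected. The process stops after finitely many steps. Every $y+n(y)Q$ then meets some $P_i$ with $n_i\geq n(y)$, which forces $|y-y_i|<2an_i$. Hence
\[
\sum_i|P_i|\geq\gamma|Y|,\qquad\gamma=|Q|/|B_{2a}|.
\]
Let $W=V\setminus\bigcup_i\overline{P_i}$. We have $\mu_\xi(V)\leq\sum_i\mu_\xi(P_i)+\mu_\xi(W)$ by \eqref{eq:paste}. We also have $b(W)\leq b(V)+\sum_ib(P_i)$, because $\partial W\subset\partial V\cup\bigcup_i\partial P_i$. Applying \eqref{eq:majorant} to $W$, we get
\begin{align*}
\mu_\xi(V)+\lambda\gamma|Y|&\leq\sum_i\big(\mu_\xi(P_i)+b(P_i)+\lambda|P_i|\big)+H(W)+b(V)\\
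&\leq H(V)+b(V).
\end{align*}
The first and last expressions do not involve the selected cubes and are measurable in $\w$. Their expectations are controlled by
\begin{gather*}
\E[\mu_\xi(V)]\geq\fh(\xi)|V|,\qquad\E[|Y|]=L^d\,\P(G_T),\\
\E[H(V)]=\E[h]|V|,\qquad\E[b(V)]=O(L^{d-1}).
\end{gather*}
Dividing by $L^d$ and letting first $L\to+\infty$ and then $T\to+\infty$, we arrive at
\[
\lambda\gamma\,\P(S)\leq\E[h]-\fh(\xi).
\]
The left-hand side does not depend on $R$, so $\P(S)=0$ by \eqref{eq:def}.

\medskip
\textbf{Step 3: All slopes and all cubes.} Let $\Omega_1$ be the set of $\w\in\Omega_0$ for which \eqref{eq:cell} holds along the integers for all rational matrices and all cubes with rational vertices. Fix $\w\in\Omega_1$, any matrix $\xi$ and any cube $Q$, and put $K=1+(|\xi|+2)^p$.

Suppose that $P'\subset\subset P$ are cubes and that $|\eta-\xi|\diam P\leq\dist(P',\partial P)$. Take $x_0\in P$ and
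\[
u(x)=\xi x+\min\Big\{1,\frac{\dist(x,\partial P)}{\dist(P',\partial P)}\Big\}(\eta-\xi)(x-x_0).
\]
Then $u=\xi x$ on $\partial P$, $\nabla u=\eta$ on $P'$ and $|\nabla u|\leq\max\{|\xi|,|\eta|\}+1\leq|\xi|+2$. By \eqref{eq:paste},
\begin{equation}\label{eq:slopes}
\mu_\xi(P)\leq\mu_\eta(P')+K\int_{P\setminus P'}\kappa\dx.
\end{equation}
The same holds, with the same $K$, when $\xi$ and $\eta$ are interchanged.

Given $\delta>0$, choose cubes $Q'\subset\subset Q\subset\subset Q''$ with rational vertices such that $K\bar\kappa|Q''\setminus Q'|\leq\delta|Q|$. Let $n=\lfloor t\rfloor$. For $\eta$ close to $\xi$ and $t$ large, \eqref{eq:slopes} applies to $nQ'\subset\subset tQ$ and to $tQ\subset\subset nQ''$. It gives
\[
\mu_\eta(nQ'')-K\int_{nQ''\setminus nQ'}\kappa\dx\leq\mu_\xi(tQ)\leq\mu_\eta(nQ')+K\int_{nQ''\setminus nQ'}\kappa\dx.
\]
For every rational $\eta$ close to $\xi$, all limit points of $\mu_\xi(tQ)/|tQ|$ therefore lie within $\delta$ of $\fh(\eta)$. Since $\delta$ is arbitrary, the two limits
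\[
\lim_{t\to+\infty}\frac{\mu_\xi(\w,tQ)}{|tQ|}\qquad\text{and}\qquad\lim_{\Q^{m\times d}\ni\eta\to\xi}\fh(\eta)
\]
exist and agree. The second does not depend on $\w$, so Steps 1 and 2, applied to this $\xi$, identify it as $\fh(\xi)$. This proves \eqref{eq:cell}. It also shows that $\fh$ is at every point the limit of its values on a fixed dense set, and hence continuous.

Finally, every competitor for $\mu_\xi(tQ)$ has mean gradient $\xi$. Thus \eqref{eq:holder} with $\phi=1$ yields
\[
\frac{\mu_\xi(tQ)}{|tQ|}\geq c|\xi|^p\Big(\frac1{|tQ|}\int_{tQ}\sigma\dx\Big)^{1-p},
\]
and $t\to+\infty$ gives the lower bound in \eqref{eq:growth}.
\end{proof}

From now on we fix $\w\in\Omega_1$. After a change of variables, \eqref{eq:cell} says that for every cube $Q$ and every affine function $\ell$
\begin{equation}\label{eq:scaled}
\lim_{\e\to0}\ \inf\{F_\e(v,Q):\ v\in\ell+W^{1,1}_0(Q,\R^m)\}=\fh(\nabla\ell)|Q|.
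\end{equation}

\subsection{Proof of the $\Gamma$-convergence}
We begin with the upper bound, which is obtained by placing almost minimizers of \eqref{eq:scaled} on a fine grid.

\begin{proposition}\label{p.ub}
For every $u\in W^{1,p}(D,\R^m)$ there are $u_\e\to u$ in $L^1(D,\R^m)$ with $\limsup_{\e\to0}F_\e(u_\e,D)\leq\Fh(u)$.
\end{proposition}
\begin{proof}
By a diagonal argument, it suffices to find for each $\delta>0$ functions $u_\e$ with
\begin{equation}\label{eq:approx}
\limsup_{\e\to0}\|u_\e-u\|_{L^1(D)}\leq\delta,\qquad\limsup_{\e\to0}F_\e(u_\e,D)\leq\Fh(u)+\delta.
\end{equation}
By Lemma \ref{l.cell}, $\Fh$ is continuous on $W^{1,p}(D,\R^m)$. By density we may thus assume that $u$ is continuous and piecewise affine on a locally finite triangulation of $\R^d$.

Consider those cubes $Q_r(rz)$, $z\in\Z^d$, which lie in $D$ and on which $u$ is affine. Their union $D_r$ satisfies $|D\setminus D_r|\to0$ as $r\to0$. On each of these cubes let $u_\e$ attain the infimum in \eqref{eq:scaled}, with $\ell=u$, up to an error $\e$. Elsewhere let $u_\e=u$. Then $u_\e\in W^{1,1}(D,\R^m)$, and \eqref{eq:scaled}, \eqref{eq:upper} and Lemma \ref{l.weights} give
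\[
\limsup_{\e\to0}F_\e(u_\e,D)\leq\Fh(u)+(1+\|\nabla u\|_{L^\infty(D)}^p)\,\bar\kappa\,|D\setminus D_r|.
\]
By \eqref{eq:holder}, it follows that $\limsup_\e\|\nabla u_\e\|_{L^1(D)}$ is bounded independently of $r$. Poincar\'e's inequality on each cube gives $\|u_\e-u\|_{L^1(D)}\leq r\|\nabla u_\e-\nabla u\|_{L^1(D)}$. Hence \eqref{eq:approx} holds for small $r$.
\end{proof}

The next lemma is the key to the lower bound. It is deterministic and uses only (A1).

\begin{lemma}\label{l.projection}
Let $U$ be bounded and open, and let $\rho(x)=\dist(x,\partial U)$. Let $u\in W^{1,1}(U,\R^m)$, let $g\in W^{1,\infty}(U,\R^m)$ with $|\nabla g|\leq M$, and let $N\in\N$. Then there is $v\in g+W^{1,1}_0(U,\R^m)$ with $|v-g|\leq|u-g|$ and
\[
F_\e(v,U)\leq\Big(1+\frac{2^p}{cN}\Big)F_\e(u,U)+2^p(1+M)^p\int_{\{|u-g|>2^{-N}\rho\}}\kappa_\e\dx.
\]
\end{lemma}
\begin{proof}
Put $w=u-g$. For $j=1,\dots,N$ define
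\[
E_j=\{|w|>2^{-j}\rho\},\qquad w_j=\begin{cases}w&\text{on }U\setminus E_j,\\2^{-j}\rho\,w/|w|&\text{on }E_j,\end{cases}\qquad v_j=g+w_j.
\]
The projection of $y\in\R^m$ onto the closed ball of radius $t\geq0$ is a Lipschitz function of $(y,t)$, so $w_j\in W^{1,1}(U,\R^m)$. Since $|w_j|\leq\rho$, the compactly supported functions $\min\{1,(k\rho-1)_+\}w_j$ converge to $w_j$ in $W^{1,1}$ as $k\to+\infty$. Hence $w_j\in W^{1,1}_0(U,\R^m)$. Clearly $|w_j|\leq|w|$.

Almost everywhere outside $E_j$ we have $\nabla v_j=\nabla u$. On $E_j$ put
\[
\nu=\frac w{|w|},\qquad\Pi=I-\nu\otimes\nu,\qquad\theta_j=\frac{2^{-j}\rho}{|w|}<1.
\]
The projection is smooth where $|y|>t>0$. The ordinary chain rule, applied along almost every line parallel to an axis, therefore gives
\[
\nabla v_j=\theta_j\Pi\nabla u+(I-\theta_j\Pi)\nabla g+2^{-j}\nu\otimes\nabla\rho\qquad\text{a.e. on }E_j.
\]
Since $\Pi$, $I-\theta_j\Pi$ and $\nabla\rho$ have norm at most one,
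\[
|\nabla v_jA|\leq\theta_j|\nabla uA|+(1+M)|A|,\qquad A=A(\w,\tfrac x\e).
\]
Using both inequalities in (A1) and $\theta_j^p\leq\theta_j$, we obtain
\[
f(\w,\tfrac x\e,\nabla v_j)\leq\frac{2^{p-1}}c\,\theta_j\,f(\w,\tfrac x\e,\nabla u)+2^{p-1}(1+M)^p\kappa_\e\qquad\text{a.e. on }E_j.
\]
At a given point $x$, the numbers $\theta_j(x)$ with $x\in E_j$ are less than one and form a geometric sequence of ratio $1/2$. Thus $\sum_j\theta_j\chi_{E_j}\leq2$. As $E_j\subset E_N$, we conclude that
\[
\frac1N\sum_{j=1}^NF_\e(v_j,U)\leq\Big(1+\frac{2^p}{cN}\Big)F_\e(u,U)+2^{p-1}(1+M)^p\int_{E_N}\kappa_\e\dx.
\]
Take for $v$ the function $v_j$ of least energy.
\end{proof}

\begin{proposition}\label{p.lb}
If $u_\e\to u$ in $L^1(D,\R^m)$, then $\Fh(u)\leq\liminf_{\e\to0}F_\e(u_\e,D)$.
\end{proposition}
\begin{proof}
We may assume that the right-hand side is finite. Passing to a subsequence, we may also assume that it is a limit and that all the energies are finite. Then $u\in W^{1,p}(D,\R^m)$ by Lemma \ref{l.domain}. For $x\in D$ set
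\[
e_r(x)=\liminf_{\e\to0}r^{-d}F_\e(u_\e,Q_r(x))\quad\text{if }Q_r(x)\subset D,
\]
and $e_r(x)=0$ otherwise. Fatou's lemma and Fubini's theorem give $\int_De_r\dx\leq\lim_\e F_\e(u_\e,D)$ for every $r$. By Fatou's lemma along a sequence $r\to0$, it therefore suffices to prove that
\begin{equation}\label{eq:pointwise}
\fh(\nabla u(x_0))\leq\liminf_{r\to0}e_r(x_0)
\end{equation}
at every Lebesgue point $x_0\in D$ of $\nabla u$.

Let $\xi=\nabla u(x_0)$, $Q=Q_r(x_0)\subset D$ and $\rho=\dist(\cdot,\partial Q)$. Let $\ell$ be the affine function with gradient $\xi$ that has the same mean over $Q$ as $u$. Fix $N\in\N$ and put $\delta=2^{-N}$. On $Q$ we have
\[
\chi_{\{|u_\e-\ell|>\delta\rho\}}\leq\chi_{\{\rho\leq\delta r\}}+\min\Big\{1,\frac{|u_\e-\ell|}{\delta^2r}\Big\}.
\]
The right-hand side is bounded and converges in $L^1(Q)$. Lemma \ref{l.weights} and Poincar\'e's inequality yield
\begin{align*}
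\limsup_{\e\to0}\int_{Q\cap\{|u_\e-\ell|>\delta\rho\}}\kappa_\e\dx&\leq\bar\kappa\Big(2d\,\delta r^d+\frac1{\delta^2r}\int_Q|u-\ell|\dx\Big)\\
&\leq C\bar\kappa\Big(\delta r^d+\frac1{\delta^2}\int_Q|\nabla u-\xi|\dx\Big).
\end{align*}
Apply Lemma \ref{l.projection} to $u_\e$ with $U=Q$ and $g=\ell$. The resulting function is a competitor in \eqref{eq:scaled}. Dividing by $r^d$ and letting $\e\to0$, we get
\[
\fh(\xi)\leq\Big(1+\frac{2^p}{cN}\Big)e_r(x_0)+C\bar\kappa(1+|\xi|)^p\Big(2^{-N}+\frac{4^N}{r^d}\int_{Q_r(x_0)}|\nabla u-\xi|\dx\Big),
\]
where $C$ depends only on $d,m,p$. As $r\to0$, the last term in the bracket vanishes because $x_0$ is a Lebesgue point. Letting then $N\to+\infty$ proves \eqref{eq:pointwise}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
For every $\w\in\Omega_1$, Propositions \ref{p.ub} and \ref{p.lb} are the two inequalities that define $\Gamma$-convergence. The cell formula is \eqref{eq:cell} with $Q=(0,1)^d$, and the remaining properties of $\fh$ are contained in Lemma \ref{l.cell}.
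\end{proof}

\begin{remark}[Boundary data]\label{r.boundary}
Lemma \ref{l.projection} also adjusts the boundary values of recovery sequences, for which \cite{RR} uses a separate truncation and cut-off. Let $u\in W^{1,\infty}(D,\R^m)$ and let $u_\e$ be as in Proposition \ref{p.ub}. Apply the lemma to $u_\e$ with $U=D$ and $g=u$. For fixed $N$ we have $|\{|u_\e-u|>2^{-N}\rho\}|\to0$, so the integral of $\kappa_\e$ over this set tends to zero by Lemma \ref{l.weights}. A diagonal argument in $N$ then gives a recovery sequence in $u+W^{1,1}_0(D,\R^m)$.
\end{remark}

\appendix
\section{Measurability}
We use the measurable projection theorem \cite[Theorem III.23]{CaVa}: if $(\Omega,\F,\P)$ is complete and $X$ is a complete separable metric space, then the projection onto $\Omega$ of any set in $\F\otimes\mathcal B(X)$ belongs to $\F$.

\begin{lemma}\label{l.measurable}
For every $\xi\in\R^{m\times d}$ and every bounded open set $U$, the function $\w\mapsto\mu_\xi(\w,U)$ is $\F$-measurable.
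\end{lemma}
\begin{proof}
Let $X=W^{1,1}_0(U,\R^m)$, and extend its elements by zero. For each $k\in\N$, the mean of $\nabla v$ over $Q_{1/k}(x)$ is a continuous function of $(v,x)\in X\times U$. Let $G(v,x)$ be the limit of these means as $k\to+\infty$ where it exists, and zero elsewhere. Then $G$ is $\mathcal B(X)\otimes\mathcal B(U)$-measurable, and $G(v,\cdot)=\nabla v$ almost everywhere for each $v$. By Tonelli's theorem,
\[
(\w,v)\mapsto F_1(\w,\xi x+v,U)=\int_Uf(\w,x,\xi+G(v,x))\dx
\]
is $\F\otimes\mathcal B(X)$-measurable. For each $s\in\R$, the set $\{\mu_\xi(\cdot,U)<s\}$ is the projection onto $\Omega$ of the set where this function is less than $s$. It therefore belongs to $\F$.
\end{proof}

\end{document}
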